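\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\PG}{\mathcal P(G)}
\newcommand{\Leb}{\mathcal L^1}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}_G}
\newcommand{\labs}{\dot\lambda^{\rm abs}}

\title[Geodesics in the set of probability measures on graphs]{A short proof of the characterization of geodesics in the set of probability measures on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangbo, Li and Mou characterized the geodesics of minimal length in the probability simplex of a weighted graph, including those which meet the boundary, through a Hamilton--Jacobi equation for potentials of locally bounded variation. We give a short proof of this theorem, of the duality formula behind it, and of the existence of a dual maximizer. Up to sign, the potential is a subgradient of the minimal action with respect to a source term in the continuity equation, and two explicit variations yield all the optimality conditions. The proof applies to every pair of endpoints, so the assumption that their Poincar\'e constants are positive can be dropped.
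\end{abstract}

\maketitle

\section{Introduction}

The dynamical formulation of optimal transport of Benamou and Brenier \cite{BB} has a counterpart on finite graphs \cite{CHLZ,Maas,Mielke}, which makes the interior of the probability simplex a Riemannian manifold. A geodesic of minimal length may touch the boundary of the simplex even when both its endpoints are interior, and the usual derivation of the geodesic equations then breaks down. Gangbo, Li and Mou \cite{GLM} found the conditions which replace these equations. Our aim is to give a short and self-contained proof of their theorem.

Let $G$ be a finite connected weighted graph, let $\PG$ be its probability simplex, and let $g$ be a concave $1$--homogeneous mobility (the notation is collected in Section \ref{sec:notation}). The geodesics from $\rho^0$ to $\rho^1$ are the minimizers in
\begin{equation}\label{eq:primal}
\frac12\mathcal W_g^2(\rho^0,\rho^1)=\inf_{\CC(\rho^0,\rho^1)}\A,\qquad
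\A(\rho,m)=\frac14\int_0^1\sum_{(i,j)\in E}\frac{m_{ij}^2}{g(\rho_i,\rho_j)}\,dt,
\end{equation}
where $\CC(\rho^0,\rho^1)$ consists of the solutions of $\dot\rho+\dv m=0$ which join $\rho^0$ to $\rho^1$ in $\PG$.

The main result of \cite{GLM} (Theorems 7.4 and 7.5 there) concerns endpoints whose Poincar\'e constants $\gamma_P(\rho^0)$, $\gamma_P(\rho^1)$ are positive. It says that a path $(\rho,m)$ of finite action is a minimizer exactly when some $\lambda\in{\rm BV}_{\rm loc}(0,1;\R^n)$ satisfies
\begin{align}
&m_{ij}=g(\rho_i,\rho_j)(\nabla_G\lambda)_{ij}\quad\forall (i,j)\in E &&\Leb\text{--a.e.},\label{eq:opt1}\\
&0=H(\labs,\nabla_G\lambda)=(\labs,\rho)+\tfrac12\|\nabla_G\lambda\|_\rho^2 &&\Leb\text{--a.e.},\label{eq:opt2}\\
&0=H_0(\sigma)=(\sigma,\rho) &&\nu\text{--a.e.}\label{eq:opt3}
\end{align}
Here $\dot\lambda=\labs\Leb+\sigma\nu$ is the Lebesgue decomposition, and $H$, $H_0$ are defined in \eqref{eq:H}. The result also says that \eqref{eq:primal} equals the maximum of $(\lambda(1),\rho^1)-(\lambda(0),\rho^0)$ over the solutions of $H(\labs,\nabla_G\lambda)=0$, $H_0(\sigma)=0$, and equals the supremum over the solutions of class $H^1$. This last duality formula is shown for all endpoints in \cite[Theorem 5.10]{GLM}. In Theorem \ref{th:main} we prove all these assertions for all endpoints.

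The proof in \cite{GLM} has two stages. The duality formula is first derived from a minimax theorem on truncated sets. A maximizer is then extracted from a maximizing sequence by $L^2$ and ${\rm BV}$ estimates, which is where $\gamma_P$ enters, and one passes to the limit in the equation and in the traces. Erbar, Maas and Wirth \cite[Section 3]{EMW} gave another proof of the first stage, for general reversible rates. They apply the Fenchel--Rockafellar theorem and compute the conjugate functionals, using a two-parameter regularization. This method has been adapted to noncommutative \cite{Wirth} and nonconservative \cite{MWX} transport, but it does not produce a dual maximizer. To our knowledge the second stage has had no other proof. In the continuum, a similar two-stage scheme had been used by Cardaliaguet, Carlier and Nazaret \cite{CCN}.

We need neither stage, because we construct the optimal potential first. Let $\Phi(h)$ be the minimal action under the perturbed constraint $\dot\rho+\dv m=h$. One explicit path shows that the convex function $\Phi$ is bounded near the origin of a weighted $L^2$ space, so it has a subgradient $-\lambda$ there. Since the source $h$ may create and destroy mass, we can compare a minimizer with the paths
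\[
(\rho,m)+\varphi\,\bigl(p,\,g(p)\nabla_G\lambda\bigr)\qquad\text{and}\qquad(1-\varphi)(\rho,m),
\]
where $p\in\PG$ and $\varphi$ is a cutoff in time. The first comparison is the Hamilton--Jacobi inequality, which makes $\lambda$ monotone and hence locally of bounded variation. The second forces \eqref{eq:opt1}--\eqref{eq:opt3}. The duality formula comes out as a consequence. We use no minimax theorem, no conjugates of integral functionals, no compactness of potentials, no Lipschitz bound on minimizers and no derivatives of $g$. The weight is what allows arbitrary endpoints. For instance, Dirac masses are covered when $g$ is the logarithmic mean, although $\gamma_P$ vanishes at them.

Several ingredients are borrowed. Obtaining a multiplier as a subgradient of a value function is classical \cite[Chapter III]{ET}, and the pressure of generalized incompressible flows is found in this way by Brenier \cite{Brenier} and by Ambrosio and Figalli \cite{AF}. Adjoint arcs of bounded variation for convex problems with state constraints were studied by Rockafellar \cite{Rock}. Proposition \ref{pr:exist} is the usual direct method, as in \cite{EM,GLM}, and Lemma \ref{le:gap} localizes in time the verification argument of \cite[Section 6]{GLM}. In Lemma \ref{le:weak}, the rescaling and mollification are as in \cite{CCN,EMW}, and the final shift is from \cite[Proposition 5.8]{GLM}. Our contribution is the choice of the space of sources and of the two variations. Only textbook results are used without proof.

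Section \ref{sec:notation} fixes the notation and Section \ref{sec:prelim} contains the bound on $\Phi$. The potential is constructed in Section \ref{sec:mult}. Section \ref{sec:sub} gathers three facts about subsolutions, and the theorem follows in Section \ref{sec:main}.

\section{Notation}\label{sec:notation}

We mostly keep the notation of \cite{GLM}. The graph $G=(V,E,\omega)$ is simple, undirected and connected, with $V=\{1,\dots,n\}$. The set $E$ contains both orientations of each edge, and $\omega_{ij}=\omega_{ji}>0$ on $E$. We write $(\cdot,\cdot)$ for the Euclidean product on $\R^n$, $\one=(1,\dots,1)$, $\R_+=[0,\infty)$ and $\PG=\{p\in\R^n_+\mid(p,\one)=1\}$. Lebesgue measure on $(0,1)$ is $\Leb$. Two arbitrary points $\rho^0,\rho^1\in\PG$ are fixed throughout.

\medskip\noindent{\bf Gradient and divergence.}
Let $S$ be the space of vector fields $m=(m_{ij})_{(i,j)\in E}$ with $m_{ij}=-m_{ji}$, with the product $(m,b)=\frac12\sum_E m_{ij}b_{ij}$ and its norm $\|\cdot\|$. Set
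\[
(\nabla_G\phi)_{ij}=\sqrt{\omega_{ij}}\,(\phi_i-\phi_j),\qquad(\dv m)_i=\sum_{j:\,(i,j)\in E}\sqrt{\omega_{ij}}\,m_{ji},
\]
so that $(\phi,\dv m)=-(\nabla_G\phi,m)$. By connectedness $\ker\nabla_G=\R\one$, so the range of $\dv$ is $\one^\perp$. We fix a linear right inverse $R:\one^\perp\to S$ of $\dv$.

\medskip\noindent{\bf Mobility and action.}
The function $g:\R_+^2\to\R_+$ is continuous, symmetric, concave and positively $1$--homogeneous, and $g(1,1)>0$. This includes every $g$ allowed in \cite{GLM}. For $\rho\in\R^n_+$ and $b,m\in S$ we put
\[
(g(\rho)b)_{ij}=g(\rho_i,\rho_j)b_{ij},\qquad\|b\|_\rho^2=(g(\rho)b,b),\qquad
F(\rho,m)=\frac12\sum_{(i,j)\in E}\frac{m_{ij}^2}{g(\rho_i,\rho_j)},
\]
where $0/0=0$ and $c/0=\infty$ for $c>0$. The action is $\A(\rho,m)=\frac12\int_0^1F(\rho,m)\,dt$. A path of finite action has $m=g(\rho)v$ for some velocity $v$, and then $F(\rho,m)=\|v\|_\rho^2$. Thus \eqref{eq:primal} and \eqref{eq:opt1} may equally be written in terms of $v$.

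\medskip\noindent{\bf Paths with a source.}
For $h\in L^2(0,1;\R^n)$, let $\CC_h$ be the set of $(\rho,m)\in H^1(0,1;\R^n)\times L^2(0,1;S)$ such that $\rho$ takes values in $\R^n_+$ and
\[
\dot\rho+\dv m=h,\qquad\rho(0)=\rho^0,\qquad\rho(1)=\rho^1 .
\]
If $h=0$ the total mass is conserved, so $\rho$ stays in $\PG$ and $\CC_0=\CC(\rho^0,\rho^1)$. Let $\theta(t)=t(1-t)$. Our space of sources is the Hilbert space
\[
X=\Bigl\{h\;\Big|\;h/\theta\in L^2(0,1;\R^n),\ \int_0^1(h,\one)\,dt=0\Bigr\},\qquad\|h\|_X=\|h/\theta\|_{L^2},
\]
and we define $\Phi:X\to[0,\infty]$ by $\Phi(h)=\inf_{\CC_h}\A$.

\medskip\noindent{\bf The Hamilton--Jacobi equation.}
For $a\in\R^n$ and $b\in S$ let
\begin{equation}\label{eq:H}
H(a,b)=\max_{p\in\PG}\Bigl\{(a,p)+\frac12\|b\|_p^2\Bigr\},\qquad H_0(a)=\max_{p\in\PG}(a,p)=\max_ia_i .
\end{equation}
The function $H$ is continuous, and $H(a+c\one,b)=H(a,b)+c$ for $c\in\R$. For $\lambda\in{\rm BV}_{\rm loc}(0,1;\R^n)$ we write $\dot\lambda=\labs\Leb+\sigma\nu$, where $\nu\ge0$ is a Radon measure on $(0,1)$ singular with respect to $\Leb$, and $\sigma=d\dot\lambda^{\rm sing}/d\nu$. By homogeneity, no condition below depends on the choice of $\nu$. We denote by ${\rm B}_*$ the set of $\lambda\in{\rm BV}_{\rm loc}(0,1;\R^n)$ such that
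\[
H(\labs,\nabla_G\lambda)=0\quad\Leb\text{--a.e.},\qquad H_0(\sigma)=0\quad\nu\text{--a.e.}
\]

\medskip\noindent{\bf Subsolutions and the dual functional.}
We call $\lambda\in L^2_{\rm loc}(0,1;\R^n)$ a \emph{subsolution} if, for each fixed $p\in\PG$,
\begin{equation}\label{eq:sub}
\frac{d}{dt}(\lambda,p)+\frac12\|\nabla_G\lambda\|_p^2\le0\qquad\text{in the sense of distributions on }(0,1).
\end{equation}
Taking for $p$ a Dirac mass gives $\dot\lambda_i\le0$. Hence each $\lambda_i$ has a non-increasing representative, which we always use, and $\lambda\in{\rm BV}_{\rm loc}$. The one-sided limits $\lambda_i(0)\in(-\infty,\infty]$ and $\lambda_i(1)\in[-\infty,\infty)$ exist. With the convention $0\cdot(\pm\infty)=0$ of \cite{GLM}, we set
\[
J(\lambda)=(\lambda(1),\rho^1)-(\lambda(0),\rho^0)\in[-\infty,\infty).
\]

\section{Preliminaries}\label{sec:prelim}

Being concave and homogeneous, $g$ is superadditive. As $g\ge0$, this gives
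\begin{equation}\label{eq:glow}
g(r,s)\ge g(1,1)\min\{r,s\}.
\end{equation}
Maximizing edge by edge, we find for $\rho\in\R^n_+$ and $m\in S$ that
\begin{equation}\label{eq:young}
\frac12F(\rho,m)=\sup_{b\in S}\Bigl\{(m,b)-\frac12\|b\|_\rho^2\Bigr\},
\end{equation}
and that $b$ attains the supremum if and only if $m=g(\rho)b$. The expression in braces is continuous, convex and $1$--homogeneous in $(\rho,m)$. Hence $F$ is lower semicontinuous, convex and $1$--homogeneous, and in particular subadditive.

\begin{lemma}\label{le:bound}
The function $\Phi$ is convex, and it is bounded on a neighborhood of $0$ in $X$.
\end{lemma}

\begin{proof}
Convexity holds because $\A$ is convex and $\{(\rho,m,h)\mid(\rho,m)\in\CC_h\}$ is a convex set. Consider the curve
\[
\bar\rho(t)=\bigl[(1-t)^4+4t(1-t)^3\bigr]\rho^0+6t^2(1-t)^2\,\frac{\one}{n}+\bigl[4t^3(1-t)+t^4\bigr]\rho^1 .
\]
By the binomial formula it lies in $\PG$. It joins $\rho^0$ to $\rho^1$, and
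\[
\bar\rho_i\ge\frac{6\theta^2}{n},\qquad\dot{\bar\rho}=12\,\theta\Bigl(t\rho^1-(1-t)\rho^0+(1-2t)\frac{\one}{n}\Bigr).
\]
Let $\|h\|_X\le2/\sqrt n$ and set $M(t)=1+\int_0^t(h,\one)\,ds$. Then $M(0)=M(1)=1$, and $|M-1|\le\frac12$ because $\theta\le\frac14$. The path $\rho=M\bar\rho$ has total mass $M$, so $h-\dot\rho\in\one^\perp$. With $m=R(h-\dot\rho)$ we therefore have $(\rho,m)\in\CC_h$. Using \eqref{eq:glow}, we get the pointwise bounds
\[
\|m\|\le C(|h|+\theta),\qquad g(\rho_i,\rho_j)\ge\frac{3g(1,1)}{n}\,\theta^2 .
\]
Hence $\Phi(h)\le\A(\rho,m)\le C'(\|h\|_X^2+1)$, with $C$ and $C'$ independent of $h$.
\end{proof}

\section{Minimizer and multiplier}\label{sec:mult}

\begin{proposition}\label{pr:exist}
The action has a minimizer in $\CC_0$, and the minimum $\Phi(0)$ is finite.
\end{proposition}

\begin{proof}
Finiteness is part of Lemma \ref{le:bound}. For $c>\Phi(0)$, the sets $\{(\rho,m)\in\CC_0\mid\A(\rho,m)\le c\}$ are nonempty, nested and convex. They are closed in $H^1\times L^2$ by Fatou's lemma. They are bounded, since $\rho(t)\in\PG$, $\dot\rho=-\dv m$ and $\|m\|^2\le F(\rho,m)\max_{[0,1]^2}g$. So they are weakly compact and have a common point.
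\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{pr:mult}
There is a subsolution $\lambda$, with $\theta\lambda\in L^2(0,1;\R^n)$, such that every minimizer $(\rho,m)$ of $\A$ over $\CC_0$ satisfies
\begin{equation}\label{eq:reverse}
\frac{d}{dt}(\lambda,\rho)\ge\frac12F(\rho,m)\qquad\text{in the sense of distributions on }(0,1).
\end{equation}
\end{proposition}

\begin{proof}
A convex function on a Hilbert space which is bounded near a point has a subgradient at that point. This is the Hahn--Banach theorem applied to its epigraph \cite[Chapter I, Lemma 2.1 and Proposition 5.2]{ET}. By Lemma \ref{le:bound} and the Riesz representation theorem, there is thus $\lambda$ with $\theta\lambda\in L^2(0,1;\R^n)$ such that
\begin{equation}\label{eq:subgrad}
0\le\Phi(h)-\Phi(0)+\int_0^1(\lambda,h)\,dt\qquad\forall h\in X.
\end{equation}
Let $(\rho,m)$ be any minimizer; there is one by Proposition \ref{pr:exist}. Let $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$. The two sources $h$ below are square integrable, have compact support in $(0,1)$ and satisfy $(h,\one)=\pm\dot\varphi$, so they belong to $X$.

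\emph{Adding mass.} Fix $p\in\PG$ and let $w=g(p)\nabla_G\lambda\in L^2_{\rm loc}(0,1;S)$, so that
\[
F(p,w)=\|\nabla_G\lambda\|_p^2=-(\lambda,\dv w).
\]
The pair $(\rho+\varphi p,\,m+\varphi w)$ belongs to $\CC_h$ for $h=\dot\varphi\,p+\varphi\dv w$. Since $F$ is subadditive and homogeneous, $\Phi(h)-\Phi(0)\le\frac12\int_0^1\varphi F(p,w)\,dt$. Thus \eqref{eq:subgrad} gives
\[
0\le\int_0^1\Bigl(\dot\varphi\,(\lambda,p)-\frac12\varphi\,\|\nabla_G\lambda\|_p^2\Bigr)dt,
\]
which is \eqref{eq:sub}.

\emph{Removing mass.} The pair $(1-\varphi)(\rho,m)$ belongs to $\CC_h$ for $h=-\dot\varphi\,\rho$. Since $F$ is homogeneous, $\Phi(h)-\Phi(0)\le-\frac12\int_0^1\varphi F(\rho,m)\,dt$. Thus \eqref{eq:subgrad} gives
\[
0\le\int_0^1\Bigl(-\dot\varphi\,(\lambda,\rho)-\frac12\varphi\,F(\rho,m)\Bigr)dt,
\]
which is \eqref{eq:reverse}.
\end{proof}

\section{Ingredients for duality: subsolutions}\label{sec:sub}

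\begin{lemma}\label{le:sub}
A function $\lambda\in{\rm BV}_{\rm loc}(0,1;\R^n)$ is a subsolution if and only if
\[
H(\labs,\nabla_G\lambda)\le0\quad\Leb\text{--a.e.}\qquad\text{and}\qquad H_0(\sigma)\le0\quad\nu\text{--a.e.}
\]
In particular, every element of ${\rm B}_*$ is a subsolution.
\end{lemma}

\begin{proof}
A measure is nonpositive exactly when its absolutely continuous and singular parts are. So for fixed $p$, \eqref{eq:sub} means that $(\labs,p)+\frac12\|\nabla_G\lambda\|_p^2\le0$ $\Leb$--a.e.\ and $(\sigma,p)\le0$ $\nu$--a.e. Both expressions are continuous in $p$, so it suffices to let $p$ run through a countable dense subset of $\PG$.
\end{proof}

\begin{lemma}\label{le:gap}
Let $\lambda$ be a subsolution and let $(\rho,m)\in\CC_0$ have finite action.
\begin{enumerate}
\item[(i)] We have $\frac{d}{dt}(\lambda,\rho)\le\frac12F(\rho,m)$ in the sense of distributions on $(0,1)$, with equality if and only if \eqref{eq:opt1}--\eqref{eq:opt3} hold.
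\item[(ii)] In the case of equality, $\A(\rho,m)\le J(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The product rule $\frac{d}{dt}(\lambda,\rho)=(\dot\lambda,\rho)+(\lambda,\dot\rho)\Leb$ holds for $\lambda\in{\rm BV}_{\rm loc}$ and $\rho\in H^1$, as one sees by approximating $\rho$ in $H^1$ by smooth functions. Since $(\lambda,\dot\rho)=(m,\nabla_G\lambda)$, it yields
\begin{align*}
\frac{d}{dt}(\lambda,\rho)-\frac12F(\rho,m)\Leb
={}&\Bigl[(m,\nabla_G\lambda)-\frac12\|\nabla_G\lambda\|_\rho^2-\frac12F(\rho,m)\Bigr]\Leb\\
&+\Bigl[(\labs,\rho)+\frac12\|\nabla_G\lambda\|_\rho^2\Bigr]\Leb+(\sigma,\rho)\,\nu .
\end{align*}
By \eqref{eq:young}, the first measure on the right is nonpositive, and it vanishes exactly when \eqref{eq:opt1} holds. By Lemma \ref{le:sub}, we have $\Leb$--a.e.\ and $\nu$--a.e., respectively,
\[
(\labs,\rho)+\frac12\|\nabla_G\lambda\|_\rho^2\le H(\labs,\nabla_G\lambda)\le0,\qquad(\sigma,\rho)\le H_0(\sigma)\le0 .
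\]
So the other two measures are nonpositive, and they vanish exactly when \eqref{eq:opt2} and \eqref{eq:opt3} hold.

(ii) Let $0<\epsilon<\frac12$. The $\lambda_i$ are non-increasing and $\rho_i\ge0$, so for almost all $s<\epsilon$ and $t>1-\epsilon$,
\begin{align*}
\frac12\int_s^tF(\rho,m)\,d\tau&=(\lambda(t),\rho(t))-(\lambda(s),\rho(s))\\
&\le(\lambda(1-\epsilon),\rho(t))-(\lambda(\epsilon),\rho(s)).
\end{align*}
Let $s\to0$ and $t\to1$, and then let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{le:weak}
Every subsolution $\lambda$ satisfies
\[
J(\lambda)\le\sup\bigl\{J(\psi)\bigm|\psi\in{\rm B}_*\cap C^1([0,1];\R^n)\bigr\}\le\Phi(0).
\]
\end{lemma}

\begin{proof}
For the second inequality, apply Lemma \ref{le:gap}\,(i) to $\psi$ and a minimizer, and integrate over $(0,1)$.

For the first, fix a probability density $\eta\in C_c^\infty(0,1)$. For $0<\epsilon<1$ and $t\in[0,1]$ let
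\[
\psi_\epsilon(t)=\int_0^1(1-\epsilon)\,\lambda\bigl((1-\epsilon)t+\epsilon s\bigr)\,\eta(s)\,ds .
\]
This convolution involves $\lambda$ only on a compact subset of $(0,1)$, so it is smooth on $[0,1]$. For each $s$, the function $t\mapsto(1-\epsilon)\lambda((1-\epsilon)t+\epsilon s)$ is a subsolution, because both terms in \eqref{eq:sub} scale by $(1-\epsilon)^2$. By Jensen's inequality, so is the average $\psi_\epsilon$. Hence
\[
\alpha(t)=-\int_0^tH(\dot\psi_\epsilon,\nabla_G\psi_\epsilon)\,ds\ge0 .
\]
The function $\psi_\epsilon+\alpha\one$ belongs to ${\rm B}_*\cap C^1([0,1];\R^n)$, and $J(\psi_\epsilon+\alpha\one)=J(\psi_\epsilon)+\alpha(1)\ge J(\psi_\epsilon)$. As $\epsilon\to0$, we have $\psi_\epsilon(0)\to\lambda(0)$ and $\psi_\epsilon(1)\to\lambda(1)$ in $[-\infty,\infty]^n$. So $J(\psi_\epsilon)\to J(\lambda)$.
\end{proof}

\section{Duality and characterization of geodesics}\label{sec:main}

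The following statement contains Theorems 5.10, 7.4 and 7.5 of \cite{GLM}.

\begin{theorem}\label{th:main}
Let $\rho^0,\rho^1\in\PG$ be arbitrary.
\begin{enumerate}
\item[(i)] We have
\[
\min_{\CC(\rho^0,\rho^1)}\A=\max_{{\rm B}_*}J=\sup\bigl\{J(\lambda)\bigm|\lambda\in H^1(0,1;\R^n),\ H(\dot\lambda,\nabla_G\lambda)=0\ \text{a.e.}\bigr\},
\]
and both the minimum and the maximum are attained.
\item[(ii)] A pair $(\rho,m)\in\CC(\rho^0,\rho^1)$ of finite action is a minimizer if and only if \eqref{eq:opt1}--\eqref{eq:opt3} hold for some $\lambda\in{\rm BV}_{\rm loc}(0,1;\R^n)$.
\item[(iii)] There is a maximizer $\lambda^*$ in {\rm(i)}, with $t(1-t)\lambda^*\in L^2(0,1;\R^n)$, which satisfies \eqref{eq:opt1}--\eqref{eq:opt3} with every minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
Minimizers exist by Proposition \ref{pr:exist}. Let $(\rho,m)$ be any of them, and let $\lambda^*$ be the subsolution of Proposition \ref{pr:mult}. By \eqref{eq:reverse}, equality holds in Lemma \ref{le:gap}\,(i). So $\lambda^*$ satisfies \eqref{eq:opt1}--\eqref{eq:opt3}, and in particular $\lambda^*\in{\rm B}_*$. Lemma \ref{le:gap}\,(ii) and Lemma \ref{le:weak} now give
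\[
\Phi(0)\le J(\lambda^*)\le\sup_{{\rm B}_*\cap C^1}J\le\sup_{{\rm B}_*\cap H^1}J\le\sup_{{\rm B}_*}J\le\Phi(0).
\]
This proves (i), (iii) and the necessity in (ii).

Conversely, let $(\rho,m)\in\CC_0$ have finite action and satisfy \eqref{eq:opt1}--\eqref{eq:opt3} with some $\lambda\in{\rm BV}_{\rm loc}(0,1;\R^n)$. Then $\lambda\in{\rm B}_*$ is a subsolution, and the same two lemmas give $\A(\rho,m)\le J(\lambda)\le\Phi(0)$.
\end{proof}

We end with two comments on the weight $\theta$. Neither is needed for the theorem.

\begin{remark}
The Poincar\'e constant of \cite{GLM} is
\[
\gamma_P(\rho)=\min\bigl\{\|\nabla_G\beta\|_\rho^2\bigm|\beta\in\one^\perp,\ |\beta|=1\bigr\}.
\]
It is positive exactly when the edges with $g(\rho_i,\rho_j)>0$ connect all the vertices. When $\gamma_P(\rho^0),\gamma_P(\rho^1)>0$, the maximizer constructed in \cite{GLM} is square integrable, and our proof gives this as well. Indeed, for $k=0,1$ the divergence then has a right inverse $R_k$ using only the edges with $g(\rho^k_i,\rho^k_j)>0$. In Lemma \ref{le:bound} take instead
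\[
\bar\rho=(1-t)\rho^0+t\rho^1,\qquad m=\bigl((1-t)R_0+tR_1\bigr)(h-\dot\rho).
\]
For $\|h\|_{L^2}$ small, convexity of $F$ gives $F(\rho,m)\le C|h-\dot\rho|^2$. So the whole argument works with $\theta\equiv1$ and yields $\lambda^*\in L^2(0,1;\R^n)$.
\end{remark}

\begin{example}
For general endpoints a weight is necessary. Let $V=\{1,2\}$, $\omega_{12}=1$, $g(r,s)=rs/(r+s)$, $\rho^0=(0,1)$ and $\rho^1=(1,0)$. With $\tau=\pi t/2$, set
\[
\rho=(\sin^2\tau,\cos^2\tau),\qquad m_{12}=\pi\sin\tau\cos\tau,\qquad\lambda=\pi\,(\tau+\cot\tau,\ \tau-\tan\tau).
\]
Then $(\rho,m)\in\CC(\rho^0,\rho^1)$, $F(\rho,m)=\pi^2$ and \eqref{eq:opt1} holds. For $p\in\PG$,
\[
(\dot\lambda,p)+\frac12\|\nabla_G\lambda\|_p^2=-\frac{\pi^2}{2}\,(p_1\cot\tau-p_2\tan\tau)^2,
\]
which is nonpositive and vanishes at $p=\rho(t)$. By Theorem \ref{th:main}, $(\rho,m)$ is a minimizer. By \eqref{eq:opt1}, every potential for it has $\lambda_1-\lambda_2=2\pi/\sin(\pi t)$, which is not even integrable.
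\end{example}

\begin{thebibliography}{99}

\bibitem{AF} L. Ambrosio and A. Figalli, \emph{Geodesics in the space of measure-preserving maps and plans}, Arch. Ration. Mech. Anal. 194 (2009), 421--462.

\bibitem{BB} J.-D. Benamou and Y. Brenier, \emph{A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer. Math. 84 (2000), 375--393.

\bibitem{Brenier} Y. Brenier, \emph{The dual least action problem for an ideal, incompressible fluid}, Arch. Ration. Mech. Anal. 122 (1993), 323--351.

\bibitem{CCN} P. Cardaliaguet, G. Carlier and B. Nazaret, \emph{Geodesics for a class of distances in the space of probability measures}, Calc. Var. Partial Differential Equations 48 (2013), 395--420; arXiv:1204.2517.

\bibitem{CHLZ} S.-N. Chow, W. Huang, Y. Li and H. Zhou, \emph{Fokker--Planck equations for a free energy functional or Markov process on a graph}, Arch. Ration. Mech. Anal. 203 (2012), 969--1008.

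\bibitem{ET} I. Ekeland and R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, Amsterdam, 1976.

\bibitem{EM} M. Erbar and J. Maas, \emph{Ricci curvature of finite Markov chains via convexity of the entropy}, Arch. Ration. Mech. Anal. 206 (2012), 997--1038.

\bibitem{EMW} M. Erbar, J. Maas and M. Wirth, \emph{On the geometry of geodesics in discrete optimal transport}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1805.06040.

\bibitem{GLM} W. Gangbo, W. Li and C. Mou, \emph{Geodesics of minimal length in the set of probability measures on graphs}, ESAIM Control Optim. Calc. Var. 25 (2019), article 78; arXiv:1712.09266. Statement numbers refer to the arXiv version.

\bibitem{Maas} J. Maas, \emph{Gradient flows of the entropy for finite Markov chains}, J. Funct. Anal. 261 (2011), 2250--2292.

\bibitem{MWX} Q. Mao, X. Wang and X. Xue, \emph{Wasserstein geometry of nonnegative measures on finite Markov chains II: Geodesic and duality formulae}, preprint (2026), arXiv:2601.13080.

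\bibitem{Mielke} A. Mielke, \emph{A gradient structure for reaction--diffusion systems and for energy-drift-diffusion systems}, Nonlinearity 24 (2011), 1329--1346.

\bibitem{Rock} R. T. Rockafellar, \emph{State constraints in convex control problems of Bolza}, SIAM J. Control 10 (1972), 691--715.

\bibitem{Wirth} M. Wirth, \emph{A dual formula for the noncommutative transport distance}, J. Stat. Phys. 187 (2022); arXiv:2104.11923.

\end{thebibliography}

\end{document}
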